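\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\eps{\varepsilon}

\title{Schauder theorems for generalized Mehler semigroups by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the maximal H\"older and Zygmund regularity theorems of Lunardi and R\"ockner for generators of generalized Mehler semigroups on separable Banach spaces. One estimate for finite differences covers stationary and evolution equations, bounded and H\"older data, and integer and noninteger exponents. The semigroup is never differentiated and no interpolation theory is used. The proof applies to data of any order of smoothness and yields Fr\'echet derivatives along the smoothing directions.
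\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Schauder theory of Lunardi and R\"ockner \cite{LR} for linear equations on a separable real Banach space $X$, of finite or infinite dimension. We prove their theorems under the same hypotheses, by an elementary argument with finite differences.

Let $T_t$ be a strongly continuous semigroup on $X$. Let $\mu_t$, $t\ge0$, be a weakly continuous family of Borel probability measures on $X$ with $\mu_0=\delta_0$ and $\mu_{t+r}=(\mu_t\circ T_r^{-1})*\mu_r$. The formula
\begin{equation}\label{Pt}
P_tf(x)=\int_X f(T_tx+y)\,\mu_t(dy)
\end{equation}
defines a contraction semigroup on bounded Borel functions which preserves $C_b(X)$. These \emph{generalized Mehler semigroups} \cite{BRS} include the transition semigroups of Ornstein--Uhlenbeck processes with L\'evy noise. The generator $L$ is defined by its resolvent, so that the solution of $\lambda u-Lu=f$, for $\lambda>0$ and $f\in C_b(X)$, is
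\begin{equation}\label{u}
u(x)=\int_0^\infty e^{-\lambda t}P_tf(x)\,dt .
\end{equation}
The mild solution of $v_t=Lv+g$, $v(0,\cdot)=f$, is
\begin{equation}\label{v}
v(t,x)=P_tf(x)+\int_0^tP_r\,g(t-r,\cdot)(x)\,dr,\qquad 0\le t\le T .
\end{equation}

Regularity is measured along a Banach space $H\subset X$ on which $T_t$ acts. The assumption is that $\mu_t$ is Fomin differentiable along $T_th$ for $h\in H$, with a derivative of size $t^{-\theta}\|h\|_H$ for small $t$ (Hypothesis \ref{Hyp}). Write $\Lambda^s_H(X)$ for the H\"older space $C^s_H(X)$ if $s>0$ is not an integer, for the Zygmund space $Z^s_H(X)$ if $s$ is a positive integer, and for $C_b(X)$ if $s=0$. For $\alpha\ge0$ and $s=\alpha+1/\theta$ the results are the following.

\medskip
(i) If $f\in\Lambda^\alpha_H(X)$, then $u\in\Lambda^s_H(X)$ (Theorem \ref{Th:ell}).

(ii) If $f\in\Lambda^s_H(X)$ and $g$ is continuous with $g(t,\cdot)$ bounded in $\Lambda^\alpha_H(X)$, then $v(t,\cdot)$ is bounded in $\Lambda^s_H(X)$, and its derivatives in fixed directions are continuous in $(t,x)$ (Theorem \ref{Th:par}).
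\medskip

For $0\le\alpha<1$ these statements, with their norm estimates, are Theorems 3.8, 3.9, 3.12 and 3.13 of \cite{LR}.

The proof starts from the identity $\Delta_hP_t=P_t\Delta_{T_th}$, where $\Delta_hf=f(\cdot+h)-f$. It lets us distribute the factors of a high difference $\Delta_h^m$ between the datum and the measures. For $0<\alpha<1$, one factor is moved onto $f$ and contributes $\|h\|_H^\alpha$. Each of the other factors contributes $\min\{1,\|h\|_Ht^{-\theta}\}$. Integration in $t$ gives
\[
\|\Delta_h^mu\|_\infty\le C\|h\|_H^{\alpha+1/\theta}
\]
for large $m$. This bound implies the asserted smoothness, by a calculus lemma that we prove in Section \ref{S2}.

The proof in \cite{LR} goes through a formula for the derivatives of all orders of $P_tf$, an interpolation argument to improve their bounds for H\"older data, and differentiation under the time integral. It then treats separately $\alpha=0$ and $\alpha>0$, orders below and above one, and integer and noninteger orders. None of these steps or distinctions is needed here. We use no result of \cite{LR}, and quote only textbook facts of calculus and measure theory.

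Let us describe the earlier work on which we draw. The semigroup approach to Schauder estimates for Ornstein--Uhlenbeck operators goes back to Da Prato and Lunardi \cite{DPL}. For other infinite dimensional results, based on estimates for derivatives of the semigroup, see \cite{CL1,CL2,BF,L}. Factoring $P_t$ into equal time steps and comparing $t$ with $\|h\|_H^{1/\theta}$ are standard devices, used in \cite{LR} too. The closest argument to ours that we know is due to K\"uhn \cite{K}, for L\'evy generators on $\R^d$. She bounds third differences of the resolvent for bounded data by differentiating the transition density. She then reaches H\"older data by quoting the characterization of H\"older--Zygmund spaces by differences and the interpolation theorem.

That characterization is classical on $\R^d$ (Marchaud \cite{M}, Zygmund \cite{Z}, see \cite[Sect.~2.7.2]{T}), and related results on Banach spaces are in \cite{HJ}. Our proof of it combines Marchaud's doubling argument with the Gregory--Newton formula $\partial_h=\log(I+\Delta_h)$ of numerical differentiation. Lemma \ref{Le:equi} uses the Steinhaus argument behind the known compact embedding of the space of differentiability of a measure, see \cite[Ch.~5]{B}.

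Section \ref{S2} defines the spaces and describes them by differences. Section \ref{S3} contains the semigroup estimate and the two theorems. Section \ref{S4} briefly discusses examples.

\section{Notation and preliminaries}\label{S2}

The Banach space $H\ne\{0\}$ is continuously embedded in $X$, and we write $|h|=\|h\|_H$. We put $\N_0=\N\cup\{0\}$. The letter $C$ denotes constants that are independent of the functions involved and of the variables $x,h,t,\eps$.

For a Banach space $Y$, a function $F:X\to Y$ and $h\in H$, set $\tau_hF=F(\cdot+h)$ and $\Delta_h=\tau_h-I$. For $s\ge0$ and $m\in\N_0$, let $[F]_{s,m}$ be the least $c\in[0,\infty]$ such that
\[
\|\Delta_h^mF\|_\infty\le c\,|h|^s\quad\text{for all }h\in H,
\qquad\text{and let}\quad \|F\|_{s,m}=\|F\|_\infty+[F]_{s,m}.
\]
With the convention $0^0=1$, we have $[F]_{0,0}=\|F\|_\infty$. Since $\|\Delta_hF\|_\infty\le2\|F\|_\infty$,
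\begin{equation}\label{mono}
[F]_{s,m+1}\le2[F]_{s,m},\qquad [F]_{s',m}\le2^m\|F\|_{s,m}\quad(0\le s'\le s).
\end{equation}

We say that $F$ is $H$-Gateaux differentiable if the directional derivatives $\partial_hF(x)$, $h\in H$, exist and the map $D_HF(x):h\mapsto\partial_hF(x)$ belongs to $\mathcal L(H,Y)$, for every $x$. It is $H$-Fr\'echet differentiable if moreover $F(x+h)-F(x)-D_HF(x)h=o(|h|)$. For real $f$, iteration defines $D^j_Hf$, with values in the space $\mathcal L^j(H)$ of bounded $j$-linear forms.

Given $s>0$, write
\[
s=n+\sigma,\quad n\in\N_0,\quad 0<\sigma\le1,\qquad d=\begin{cases}1&\text{if }\sigma<1,\\2&\text{if }\sigma=1.\end{cases}
\]
The space $\Lambda^s_H(X)$ consists of the $f\in C_b(X)$ that are $n$ times $H$-Gateaux differentiable, such that $x\mapsto D^j_Hf(x)(h_1,\dots,h_j)$ is continuous for all $j\le n$ and $h_i\in H$, the map $D^n_Hf:X\to\mathcal L^n(H)$ is continuous, and
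\[
\|f\|_{\Lambda^s}:=\sum_{j=0}^n\|D_H^jf\|_\infty+[D^n_Hf]_{\sigma,d}<\infty .
\]
The space $\Lambda^{0,s}_H([0,T]\times X)$ consists of the $g\in C_b([0,T]\times X)$ with $g(t,\cdot)\in\Lambda^s_H(X)$ for all $t$ and $\|g\|_{\Lambda^{0,s}}:=\sup_t\|g(t,\cdot)\|_{\Lambda^s}<\infty$, such that $(t,x)\mapsto D^j_Hg(t,x)(h_1,\dots,h_j)$ is continuous for all $j\le n$ and $h_i\in H$. These are the spaces $C^s_H$, $C^{0,s}_H$ of \cite{LR} if $s\notin\N$, and $Z^s_H$, $Z^{0,s}_H$ if $s\in\N$. For $s=0$ both symbols mean $C_b$, with the sup norm.

The next lemma rests on one observation: if a polynomial $q$ is divisible by $(z-1)^m$, then
\begin{equation}\label{poly}
\|q(\tau_h)F\|_\infty\le C_q\,[F]_{s,m}|h|^s .
\end{equation}

\begin{Lemma}\label{Le:diff}
Let $s>0$, $m\in\N$ and $\|F\|_{s,m}<\infty$.
\begin{itemize}
\item[(i)] For every integer $k>s$ we have $[F]_{s,k}\le C[F]_{s,m}$.
\item[(ii)] If $s>1$, then $F$ is $H$-Fr\'echet differentiable and $\|D_HF\|_{s-1,m}\le C\|F\|_{s,m}$. Moreover, if $p$ is the Taylor polynomial of degree $m$ of $\log z$ at $z=1$, then
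\begin{equation}\label{approx}
\|\partial_hF-\eps^{-1}p(\tau_{\eps h})F\|_\infty\le C\eps^{s-1}|h|^s[F]_{s,m},\qquad \eps>0,\ h\in H.
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $k\ge m$ use \eqref{mono}. For $k<m$, by downward induction, it suffices to bound $[F]_{s,k}$ by $C[F]_{s,k+1}$. The polynomial $2^k(z-1)^k-(z^2-1)^k$ is divisible by $(z-1)^{k+1}$, so \eqref{poly} gives
\[
\|\Delta_h^kF\|_\infty\le2^{-k}\|\Delta_{2h}^kF\|_\infty+C[F]_{s,k+1}|h|^s .
\]
Iterate this inequality. Since $F$ is bounded and $k>s$, we obtain
\[
\|\Delta_h^kF\|_\infty\le C[F]_{s,k+1}|h|^s\sum_{j\ge0}2^{j(s-k)}\le C[F]_{s,k+1}|h|^s .
\]

Note that (i) and \eqref{mono} give $[F]_{\min\{s,1/2\},1}<\infty$. Thus $F$ is uniformly continuous along $H$.

(ii) Fix $h$ and put $G_\eps=\eps^{-1}p(\tau_{\eps h})F$. Because $\log z^2=2\log z$, the polynomial $2p(z)-p(z^2)$ is divisible by $(z-1)^m$. Hence, by \eqref{poly},
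\[
\|G_\eps-G_{2\eps}\|_\infty\le C\eps^{s-1}|h|^s[F]_{s,m}.
\]
As $s>1$, for each $\eps$ the sequence $G_{2^{-j}\eps}$ converges uniformly to a function $G$, and $\|G-G_\eps\|_\infty\le C\eps^{s-1}|h|^s[F]_{s,m}$. To identify $G$, write $p(z)=(z-1)q(z)$, where $q(1)=1$, and set
\[
F_\eps(x)=\int_0^1\big(q(\tau_{\eps h})F\big)(x+r\eps h)\,dr .
\]
Then $\partial_hF_\eps=G_\eps$, and $F_\eps\to F$ uniformly as $\eps\to0$. Therefore $\partial_hF$ exists and equals $G$, which proves \eqref{approx}.

Being a uniform limit of the $G_\eps$, the function $\partial_hF$ is continuous along $H$. It is homogeneous in $h$. It is also additive in $h$, as one sees by letting $\eps\to0$ in
\[
\frac{F(x+\eps h+\eps h')-F(x)}{\eps}=\int_0^1\big(\partial_hF(x+\eps h'+r\eps h)+\partial_{h'}F(x+r\eps h')\big)\,dr .
\]
Now let $|h|=1$. Taking $\eps=1$ in \eqref{approx} gives $\|\partial_hF\|_\infty\le C\|F\|_{s,m}$. Taking $\eps=|h'|>0$ gives
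\[
\|\Delta_{h'}^m\partial_hF\|_\infty\le\eps^{-1}\|p(\tau_{\eps h})\Delta_{h'}^mF\|_\infty+C\eps^{s-1}[F]_{s,m}\le C|h'|^{s-1}[F]_{s,m}.
\]
So $D_HF$ exists and $\|D_HF\|_{s-1,m}\le C\|F\|_{s,m}$. By the note after (i), $D_HF$ is continuous along $H$ in operator norm, so it is an $H$-Fr\'echet derivative.
\end{proof}

The definition of $\Lambda^s_H(X)$ also asks for norm continuity of $D^n_Hf$ in the topology of $X$. To obtain it, call $F$ \emph{$H$-equicontinuous} if
\[
F(x_i+h_i)-F(x+h_i)\to0\quad\text{whenever $x_i\to x$ in $X$ and $(h_i)$ is bounded in $H$.}
\]

\begin{Proposition}\label{Pr:char}
Let $m\in\N$ and $0<s<m$.
\begin{itemize}
\item[(i)] If $f\in\Lambda^s_H(X)$, then $\|f\|_{s,m}\le C\|f\|_{\Lambda^s}$.
\item[(ii)] If $f:X\to\R$ is $H$-equicontinuous and $\|f\|_{s,m}<\infty$, then $f\in\Lambda^s_H(X)$ and $\|f\|_{\Lambda^s}\le C\|f\|_{s,m}$.
\item[(iii)] If $v\in C_b([0,T]\times X)$ and $\sup_t\|v(t,\cdot)\|_{s,m}<\infty$, then $(t,x)\mapsto D^j_Hv(t,x)(h_1,\dots,h_j)$ is continuous for all $j<s$ and $h_i\in H$.
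\end{itemize}
\end{Proposition}

\begin{proof}
Let $n,\sigma,d$ be as in the definition of $\Lambda^s_H(X)$.

(i) Since $n+d\le m$, this follows from \eqref{mono} and
\[
\Delta_h^{n+d}f(x)=\int_{[0,1]^n}(\Delta_h^dD_H^nf)\big(x+(r_1+\dots+r_n)h\big)(h,\dots,h)\,dr .
\]

(ii) Applying Lemma \ref{Le:diff}(ii) $n$ times gives $\|D^j_Hf\|_{s-j,m}\le C\|f\|_{s,m}$ for $j\le n$. Then Lemma \ref{Le:diff}(i) gives $[D^n_Hf]_{\sigma,d}\le C\|f\|_{s,m}$, because $d>\sigma$.

For continuity, it suffices to check that in Lemma \ref{Le:diff}(ii) $H$-equicontinuity passes from $F$ to $D_HF$. Let $x_i\to x$, let $(h_i)$ be bounded, and let $|e_i|=1$. For fixed $\eps$, the values of $p(\tau_{\eps e_i})F$ at $x_i+h_i$ and at $x+h_i$ differ by $o(1)$, since the sequences $h_i+k\eps e_i$, $0\le k\le m$, are bounded in $H$. By \eqref{approx},
\[
\limsup_i\big\|\big(D_HF(x_i+h_i)-D_HF(x+h_i)\big)e_i\big\|_Y\le C\eps^{s-1}[F]_{s,m}.
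\]
As $\eps$ and the unit vectors $e_i$ are arbitrary, the claim follows.

(iii) The derivatives exist by Lemma \ref{Le:diff}(ii). By \eqref{approx}, applied to $D_H^{j-1}v(t,\cdot)$, a derivative of order $j$ in fixed directions is a limit, uniform in $(t,x)$, of linear combinations of translates of a derivative of order $j-1$ in fixed directions. Induction on $j$ concludes the proof.
\end{proof}

\section{Schauder and Zygmund regularity}\label{S3}

Throughout this section we make the assumptions of \cite[Hypotheses 3.1 and 3.2]{LR}, which read as follows.

\begin{Hypothesis}\label{Hyp}
We have $T_t(H)\subset H$, and $\mu_t$ is Fomin differentiable along $T_th$ for all $t>0$ and $h\in H$. That is, there is $\beta_{t,h}\in L^1(X,\mu_t)$ such that
\[
\int_X\partial_{T_th}\varphi\,d\mu_t=-\int_X\varphi\,\beta_{t,h}\,d\mu_t,\qquad\varphi\in C^1_b(X).
\]
Moreover, for some $M,\theta>0$ and $\omega\in\R$,
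\[
|T_th|\le Me^{\omega t}|h|,\qquad\|\beta_{t,h}\|_{L^1(X,\mu_t)}\le Me^{\omega t}t^{-\theta}|h|,\qquad t>0,\ h\in H .
\]
\end{Hypothesis}

We fix $\alpha\ge0$ and set
\[
s=\alpha+1/\theta,\qquad \ell=\lfloor\alpha\rfloor+1,\qquad N=\lfloor1/\theta\rfloor+1,\qquad m=\ell+N .
\]
Thus $\ell>\alpha$, $N\theta>1$ and $m>s$.

\subsection{Properties of $P_t$ and estimates}

First we recall a standard fact, cf.\ \cite[Lemma 2.1]{BRS}: for $g\in C_b([0,T]\times X)$,
\begin{equation}\label{cont}
(r,t,x)\mapsto P_t\,g(r,\cdot)(x)\quad\text{is continuous on }[0,T]\times[0,\infty)\times X .
\end{equation}
Indeed, this says that the image of $\mu_t$ under $y\mapsto(r,T_tx+y)$ is weakly continuous in $(r,t,x)$. Weak convergence of probability measures can be tested on bounded Lipschitz functions. For these the assertion is immediate from the continuity of $t\mapsto\mu_t$ and of $(t,x)\mapsto T_tx$.

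Hypothesis \ref{Hyp} is used only through the next lemma.

\begin{Lemma}\label{Le:basic}
For every $T>0$ there is $K>0$ such that, for $0<t\le T$, $h\in H$ and every bounded Borel function $f$,
\begin{equation}\label{basic}
|T_th|\le K|h|,\qquad\|\Delta_hP_tf\|_\infty\le Kt^{-\theta}|h|\,\|f\|_\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Take $K=M\max\{1,e^{\omega T}\}$. For $\varphi\in C_b^1(X)$, the fundamental theorem of calculus and Hypothesis \ref{Hyp} give
\[
\int_X\big(\varphi(y+T_th)-\varphi(y)\big)\mu_t(dy)=-\int_0^1\!\!\int_X\varphi(y+rT_th)\,\beta_{t,h}(y)\,\mu_t(dy)\,dr .
\]
Each side is the integral of $\varphi$ against a finite signed Borel measure. Choosing $\varphi=\cos\xi$ and $\varphi=\sin\xi$ with $\xi\in X^*$, we see that the two measures have the same Fourier transform, so they coincide. The identity therefore holds for $\varphi=f(T_tx+\cdot)$, and \eqref{basic} follows.
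\end{proof}

The following estimate is the main step of the proof.

\begin{Proposition}\label{Pr:main}
Let $T>0$, $\gamma\ge0$ and $j,k\in\N_0$. Then
\begin{equation}\label{smooth}
[P_tf]_{\gamma+j,\,k+j}\le Ct^{-j\theta}[f]_{\gamma,k},\qquad 0<t\le T,\ f\in C_b(X).
\end{equation}
Consequently, for $0<t\le T$ and $f\in\Lambda^\alpha_H(X)$,
\begin{equation}\label{key}
\|\Delta_h^mP_tf\|_\infty\le C\,\kappa(t,|h|)\,\|f\|_{\Lambda^\alpha},
\qquad \kappa(t,\rho):=\rho^\alpha\min\{1,(\rho t^{-\theta})^N\},
\end{equation}
and
\begin{equation}\label{int}
\int_0^\infty\kappa(t,\rho)\,dt=\frac{N\theta}{N\theta-1}\,\rho^{s}.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{Pt}, $\Delta_h^kP_tf=P_t\Delta^k_{T_th}f$. Hence \eqref{basic} gives
\[
\|\Delta_h^kP_tf\|_\infty\le K^\gamma|h|^\gamma[f]_{\gamma,k},\qquad
\|\Delta_h^{k+1}P_tf\|_\infty=\|\Delta_hP_t\Delta^k_{T_th}f\|_\infty\le K^{\gamma+1}t^{-\theta}|h|^{\gamma+1}[f]_{\gamma,k}.
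\]
These are the cases $j=0$ and $j=1$ of \eqref{smooth}. For $j\ge2$, apply the case $j=1$ to each factor of $P_t=(P_{t/j})^j$.

We have $[f]_{\alpha,\ell}\le C\|f\|_{\Lambda^\alpha}$, trivially if $\alpha=0$ and by Proposition \ref{Pr:char}(i) otherwise. Use \eqref{smooth} with $\gamma=\alpha$ and $k=\ell$. The choice $j=0$, together with \eqref{mono}, gives the first term of the minimum in \eqref{key}. The choice $j=N$ gives the second. For \eqref{int}, split the integral at $t=\rho^{1/\theta}$.
\end{proof}

The last lemma serves only to give continuity of the derivatives in operator norm.

\begin{Lemma}\label{Le:equi}
For $t>0$ and $f\in C_b(X)$, the function $P_tf$ is $H$-equicontinuous.
\end{Lemma}

\begin{proof}
Choose a compact set $A\subset X$ with $\mu_t(A)>2/3$. If $Kt^{-\theta}|h|\le1/3$, then \eqref{basic}, applied to the indicator of $A$, gives $\mu_t(A-T_th)>1/3$. So $A-T_th$ meets $A$, that is, $T_th\in A-A$. Hence $T_t$ maps bounded subsets of $H$ to relatively compact subsets of $X$.

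Let $x_i\to x$ and let $(h_i)$ be bounded in $H$. For each $y\in X$ the points $z_i=T_t(x+h_i)+y$ lie in a compact set, so $f(z_i+T_t(x_i-x))-f(z_i)\to0$. Integrate with respect to $\mu_t(dy)$ and use dominated convergence.
\end{proof}

\subsection{Schauder and Zygmund estimates: stationary equations}

\begin{Theorem}\label{Th:ell}
Let $\lambda>0$, $\alpha\ge0$ and $f\in\Lambda^\alpha_H(X)$. Then $u=R(\lambda,L)f$ belongs to $\Lambda^{\alpha+1/\theta}_H(X)$, and there is $C$ independent of $f$ such that
\[
\|u\|_{\Lambda^{\alpha+1/\theta}}\le C\|f\|_{\Lambda^\alpha}.
\]
\end{Theorem}

\begin{proof}
By \eqref{u}, $\|u\|_\infty\le\|f\|_\infty/\lambda$. By Lemma \ref{Le:equi} and dominated convergence, $u$ is $H$-equicontinuous. The semigroup law and Fubini's theorem give
\[
u=\int_0^1e^{-\lambda t}P_tf\,dt+e^{-\lambda}P_1u .
\]
By \eqref{key} and \eqref{int}, the seminorm $[\,\cdot\,]_{s,m}$ of the integral is at most $C\|f\|_{\Lambda^\alpha}$. By \eqref{smooth} with $\gamma=k=0$ and $j=m$, we have $[P_1u]_{m,m}\le C\|u\|_\infty$, and so $[P_1u]_{s,m}\le C\|u\|_\infty$ by \eqref{mono}. Thus $\|u\|_{s,m}\le C\|f\|_{\Lambda^\alpha}$, and Proposition \ref{Pr:char}(ii) applies.
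\end{proof}

\subsection{Schauder and Zygmund estimates: evolution equations}

\begin{Theorem}\label{Th:par}
Let $T>0$, $\alpha\ge0$, $f\in\Lambda^{\alpha+1/\theta}_H(X)$ and $g\in\Lambda^{0,\alpha}_H([0,T]\times X)$. Then the function $v$ in \eqref{v} belongs to $\Lambda^{0,\alpha+1/\theta}_H([0,T]\times X)$, and there is $C$ independent of $f$ and $g$ such that
\[
\|v\|_{\Lambda^{0,\alpha+1/\theta}}\le C\big(\|f\|_{\Lambda^{\alpha+1/\theta}}+\|g\|_{\Lambda^{0,\alpha}}\big).
\]
\end{Theorem}

\begin{proof}
Clearly $\|v\|_\infty\le\|f\|_\infty+T\|g\|_\infty$. After the substitution $r=tr'$ in \eqref{v}, the continuity of $v$ follows from \eqref{cont} and dominated convergence.

By \eqref{smooth} with $j=0$ and Proposition \ref{Pr:char}(i), $[P_tf]_{s,m}\le C\|f\|_{\Lambda^s}$. By \eqref{key} and \eqref{int}, the seminorm $[\,\cdot\,]_{s,m}$ of the integral in \eqref{v} is at most $C\|g\|_{\Lambda^{0,\alpha}}$. Therefore
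\[
\sup_{0\le t\le T}\|v(t,\cdot)\|_{s,m}\le C\big(\|f\|_{\Lambda^s}+\|g\|_{\Lambda^{0,\alpha}}\big).
\]
For $t>0$, the function $v(t,\cdot)$ is $H$-equicontinuous by Lemma \ref{Le:equi} and dominated convergence. So Proposition \ref{Pr:char}(ii) places it in $\Lambda^s_H(X)$, with the required bound. For $t=0$ it equals $f$. Finally, Proposition \ref{Pr:char}(iii) gives the joint continuity of the derivatives.
\end{proof}

\begin{Remark}
All the derivatives obtained above are $H$-Fr\'echet derivatives, by Lemma \ref{Le:diff}(ii). Moreover, \eqref{smooth}, Lemma \ref{Le:equi} and Proposition \ref{Pr:char}(ii) show that for $t>0$ and $f\in C_b(X)$ every $D^j_HP_tf$ exists and is continuous from $X$ to $\mathcal L^j(H)$. In \cite[Remark 3.4]{LR}, norm continuity of $D_HP_tf$ is obtained under the extra assumption that $f$ is uniformly continuous, or that $\beta_{t,h}$ satisfies an $L^p$ bound with $p>1$. Neither assumption is necessary.
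\end{Remark}

\section{Examples}\label{S4}

Theorems \ref{Th:ell} and \ref{Th:par} apply to all the examples in Sections 4 and 5 of \cite{LR}, since the hypotheses are the same. In some of them it is quicker to check \eqref{basic} than to construct Fomin derivatives.

For instance, let $T_t=I$ and suppose that \eqref{basic} holds for all $t>0$ with one constant $K$. For $0<a<1$, let $\eta_t$ be the probability measure on $[0,\infty)$ with Laplace transform $e^{-t\xi^a}$. The subordinate semigroup $S_t=\int P_r\,\eta_t(dr)$ is again of the form \eqref{Pt}, and
\[
\|\Delta_hS_tf\|_\infty\le K|h|\,\|f\|_\infty\int_0^\infty r^{-\theta}\eta_t(dr)
=K\,\frac{\Gamma(\theta/a)}{a\,\Gamma(\theta)}\,t^{-\theta/a}|h|\,\|f\|_\infty .
\]
So both theorems hold for its generator $-(-L)^a$, with a gain of $a/\theta$ derivatives. If $\mu_t$ is centered Gaussian with covariance $tQ$ and $H$ is the Cameron--Martin space of $\mu_1$, then $\theta=1/2$. This gives the gain $2a$ for the fractional Laplacian on $\R^d$ and for the fractional powers of the Gross Laplacian.

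\end{document}
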